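\documentclass[conference,onecolumn]{IEEEtran}
\usepackage{cite,amsmath,amssymb,amsthm,booktabs,algorithm,algorithmic,braket}
\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\newtheorem{corollary}{Corollary}
\DeclareMathOperator{\tr}{tr}
\newcommand{\F}{\mathbb{F}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\N}{\mathcal{N}}
\newcommand{\eps}{\varepsilon}

\title{Two Qubits per Bit:\\
Optimal Memory Cost and Noise Threshold for Quantum State Continuity}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
The \emph{Quantum State Continuity Problem (QSCP)} asks a device to show that
its execution has not been forked. We determine how much quantum memory this
takes, and how noisy that memory may be, when audits are classical and the
adversary is limited only by quantum mechanics.

Any witness that never rejects an honest device and holds fork success below
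$2^{-\lambda}$ in each of $T$ audit windows needs at least $2T\lambda$ qubits.
An explicit stabilizer witness uses $2T(\lambda+2)$. For noisy storage, a qubit
channel permits fork resistance if and only if it is not antidegradable. The
depolarizing threshold is therefore exactly $p=1/3$, compared with $0.293$ for
earlier classically verified qubit tokens. Both results also apply to
private-key quantum money with classical verification.
\end{abstract}

\section{Introduction}

An authenticated device can be snapshotted and restarted in two places, and both
copies will hold valid credentials. \"Unsal \cite{unsal} proposed to treat the
exclusion of such forks as a goal of its own, the \emph{Quantum State Continuity
Problem (QSCP)}, and to meet it with a \emph{Quantum State Continuity Witness
(QSCW)}. That work simulates a GHZ-based witness and reports a fork success rate
near $2^{-W}$ over a window of $W$ rounds. Its attackers are restricted, and it
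makes no claim against a fully coherent adversary. Lower resource use and better
noise tolerance are left for future work.

Exponential security as such can be borrowed from quantum money with classical
verification \cite{gavinsky,mvw,pastawski}. That literature leaves two gaps.
The first concerns \emph{memory}. The scheme analyzed exactly by Molina, Vidick
and Watrous spends about $9.12$ qubits per bit of security \cite{mvw}. Known
lower bounds show that memory must grow with the number of uses
\cite{gavinsky,qz}, but they do not identify the rate. The second gap concerns
\emph{noise}. Qubit tokens that are handed to the verifier work down to fidelity
$5/6$, which is optimal, while their classically verified counterparts need
fidelity above $(1+1/\sqrt2)/2\approx0.854$ \cite{pastawski}. We close both gaps.

\subsection{Contributions}
\begin{itemize}
\item We prove a \emph{continuity budget}. For every $n$-qubit witness that
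never rejects an honest device, the fork success rates of its windows satisfy
$\eps_1\cdots\eps_T\ge2^{-n/2}$. Audits may use private coins and any number of
messages. A version with honest rejections also holds (Theorem~\ref{thm:budget}).
\item We give a witness that meets the budget to within four qubits per window.
It uses only Clifford operations and is secure against fully coherent
adversaries whose branches communicate (Theorem~\ref{thm:grid}).
\item We characterize the qubit noise channels under which continuity can be
enforced, and extend the characterization to all distillable channels
(Theorem~\ref{thm:noise}).
\end{itemize}

\subsection{Paper Organization}
Section~II collects standard facts. Sections~III and~IV fix the model and the
security game. Section~V states the theorems, Section~VI gives the two
constructions, and Section~VII contains the proofs. Section~VIII compares
parameters, Section~IX discusses earlier work, and Section~X lists open problems.

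\section{Background and Preliminaries}

All alphabets and dimensions are finite. We write $\log$ for the base-two
logarithm, $H_2$ for the binary entropy in bits, and
$S(\sigma)=-\tr\sigma\ln\sigma$. Powers and logarithms of a state are taken on
its support. The singular values of $M$ are $s_1\ge s_2\ge\cdots$, and
$\|M\|_\alpha=(\sum_is_i^\alpha)^{1/\alpha}$ for $\alpha>0$.

\subsection{Analytic Tools}
\begin{itemize}
\item[(F1)] Every $i\times i$ minor of $M$ has modulus at most $s_1\cdots s_i$.
Also $\|XY\|_{2/3}\le\|X\|_1\|Y\|_2$. The latter follows from Horn's inequality
$\sum_is_i(XY)^\alpha\le\sum_is_i(X)^\alpha s_i(Y)^\alpha$ and H\"older's
inequality \cite[Sec.~3.3]{hj}.
\item[(F2)] (Three lines.) Let $u$ be subharmonic on $\C$ and bounded above on
the strip $0\le\operatorname{Re}z\le1$. If $u\le0$ on $\operatorname{Re}z=0$ and
$u\le\beta$ on $\operatorname{Re}z=1$, then $u(\theta)\le\theta\beta$ for
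$0<\theta<1$ \cite[Sec.~2.3]{ransford}.
\end{itemize}

\subsection{Noise Channels}
Let $\N$ be a channel from $\C^d$ to $\C^D$. Let $\Phi_d$ be the maximally
entangled state and $J=(\mathrm{id}\otimes\N)(\Phi_d)$ the Choi state. The
channel is \emph{antidegradable} if some channel with two outputs has both
marginals equal to $\N$. This agrees with the usual definition \cite{myhr}.

We call $\N$ \emph{distillable} if for every $\zeta>0$ there are an integer
$\ell$ and contractions $C_R:(\C^d)^{\otimes\ell}\to\C^D$ and
$C_B:(\C^D)^{\otimes\ell}\to\C^D$ such that
\begin{equation}\label{eq:filter}
(C_R\otimes C_B)\,J^{\otimes\ell}\,(C_R\otimes C_B)^\dagger
\end{equation}
is nonzero and, once normalized, within trace distance $\zeta$ of $\Phi_D$. This
holds whenever $J$ is distillable with two-way communication. Indeed, such a
protocol has product Kraus operators, and one of them achieves at least the
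average fidelity.
\begin{itemize}
\item[(F3)] Every entangled two-qubit state is distillable \cite{hhh}, and so is
every entangled isotropic state \cite{hh}.
\item[(F4)] For $p\in[0,1]$, the depolarizing channel
$\rho\mapsto(1-p)\rho+pI/d$ is antidegradable if and only if
$p\ge d/(2d+2)$. This is the optimal cloning bound \cite{bruss,kw}.
\end{itemize}

\section{System and Threat Model}

\subsection{System Model}
A trusted issuer samples a secret key and gives it to a classical verifier. It
gives the prover a classical string of any length and an $n$-qubit state, both
determined by the key. All later communication is classical. The verifier may
keep state and toss private coins. The honest prover may apply any quantum
operations, and its workspace is not counted in $n$.

\subsection{Temporal Model}
The execution consists of $T$ audit windows. A window is a finite exchange of
messages, after which the verifier announces \emph{accept} or \emph{reject}. A
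verifier that halts after a rejection is modeled as one that rejects all later
windows.

\subsection{Noise Model}
Under noise $\N$, the issued state consists of $n$ systems of dimension $d$.
Each passes once through $\N$, independently, before the honest prover uses it.
The prover's own operations are ideal.

\subsection{Adversarial Capabilities}
The adversary replaces the prover from the start and receives the issued state
without noise. It has unlimited computation and perfect quantum memory, and it
controls all branches jointly. This includes the ideal coherent adversary that
\cite{unsal} excludes.

\section{The Quantum State Continuity Problem}

\subsection{Security Game}

\begin{algorithm}[H]
\caption{Fork Game $\mathcal G_j$ for Window $j$}
\begin{algorithmic}[1]
\STATE The adversary receives everything that the issuer gives the prover.
\STATE It plays windows $1,\dots,j-1$ with the verifier.
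\STATE The verifier's state is copied to replicas $V_0$ and $V_1$. They toss
independent fresh coins and do not communicate.
\STATE The adversary plays window $j$ with both replicas, in any interleaving.
\STATE The adversary wins if both replicas accept window $j$.
\end{algorithmic}
\end{algorithm}

This is the game of \cite{unsal} in the form where each branch receives its own
fresh challenges. Both conditions on the replicas are needed for the problem to
be meaningful. If they always sent identical challenges, the adversary could
copy its answers. If they compared records, a classical log would reveal the fork.

\subsection{Correctness and Fork Resistance}
The \emph{completeness error} is at most $\delta$ if, in each window, the honest
prover is rejected with probability at most $\delta$. The \emph{fork success
rate} $\eps_j$ is the supremum of the winning probability in $\mathcal G_j$.
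For $T=1$, this is the probability of passing two independent classical
verifications with one banknote, as studied in \cite{mvw,pastawski}.

\section{Quantum State Continuity Witness}

\subsection{Definition}
An \emph{$(n,T,\delta)$-QSCW} consists of an issuer, an honest prover and a
verifier as in Section~III, with $n$ issued systems, $T$ windows and
completeness error at most $\delta$. The systems are noiseless qubits unless a
noise channel is specified.

\subsection{Memory Cost}

\begin{theorem}[Continuity budget]\label{thm:budget}
Every $(n,T,\delta)$-QSCW with $\delta\le1/4$ satisfies
\[
\sum_{j=1}^T\Big[(1-2\delta)\log\frac1{\eps_j}-H_2(2\delta)\Big]\le\frac n2 .
\]
In particular, $\eps_1\cdots\eps_T\ge2^{-n/2}$ when $\delta=0$.
\end{theorem}

\begin{theorem}\label{thm:grid}
Let $k,W,T\ge1$ and $q=2^k$. Algorithm~\ref{alg:grid} is a $(2kWT,T,0)$-QSCW
with $W$ rounds per window, and for all $j$,
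\[
\eps_j\le\Big(\frac{3q+1}{(q+1)^2}\Big)^W<\Big(\frac3q\Big)^W .
\]
\end{theorem}

Taking $W=1$ and $k=\lambda+2$ gives nearly matching bounds.

\begin{corollary}\label{cor:memory}
For integers $\lambda,T\ge1$, let $n^*$ be the least $n$ for which some
$(n,T,0)$-QSCW has $\eps_j\le2^{-\lambda}$ for all $j$. Then
\[
2T\lambda\le n^*\le2T(\lambda+2).
\]
\end{corollary}

\subsection{Noise Threshold}
We say that $\N$ \emph{supports continuity} if, for every $T$, there are QSCWs
under noise $\N$ with both $\delta$ and $\max_j\eps_j$ arbitrarily small.

\begin{theorem}\label{thm:noise}
(a) If $\N$ is antidegradable, every QSCW under noise $\N$ has
$\eps_1\ge1-2\delta$.

(b) If $\N$ is distillable and not antidegradable, there are constants
$n_0,\Delta>0$, depending only on $\N$, with the following property. For all
$W,T\ge1$, Algorithm~\ref{alg:tele} issues $n_0WT$ systems and has
\[
\delta\le e^{-W\Delta^2/8},\qquad \max_j\eps_j\le e^{-W\Delta^2/8}.
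\]
\end{theorem}

\begin{corollary}\label{cor:noise}
A qubit-to-qubit channel supports continuity if and only if it is not
antidegradable. Depolarizing noise in dimension $d$ supports continuity if and
only if $p<d/(2d+2)$. For qubits this reads $p<1/3$.
\end{corollary}

\section{Instantiations}

\subsection{The Grid Witness}
We arrange Pauli observables in a grid whose rows and columns are commuting
families. The issuer prepares an eigenstate of a secret row. The verifier asks
for the measurement of a random column and checks the cell where the two meet.
For $q=2$ the grid is the Mermin--Peres square \cite{mermin,peres}.

Let $\chi(y)=(-1)^{\mathrm{Tr}\,y}$, where $\mathrm{Tr}:\F_q\to\F_2$ is the field
trace. Each $y\in\F_q$ has a unique square root, and $\chi(y^2)=\chi(y)$. For
$u,v\in\F_q^2$ put $u\cdot v=u_1v_1+u_2v_2$ and $[u,v]=u_1v_2+u_2v_1$, so that
$[u,u]=0$. On $2k$ qubits with basis $\{\ket y:y\in\F_q^2\}$, define
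\[
X(u)\ket y=\ket{y+u},\qquad Z(v)\ket y=\chi([v,y])\ket y,\qquad
P(u,c)=X(c_1u)Z(c_2u)\quad(c\in\F_q^2).
\]
The operator $X(u)Z(v)$ is traceless unless $u=v=0$, and
\begin{equation}\label{eq:mult}
P(u,c)P(u',c')=\chi(c_2c_1'[u,u'])\,X(c_1u+c_1'u')\,Z(c_2u+c_2'u').
\end{equation}
For fixed $u$, \eqref{eq:mult} shows that $c\mapsto P(u,c)$ is a unitary
representation of $(\F_q^2,+)$. For fixed $c$, so is
$v\mapsto\chi(c_1c_2v_1v_2)P(v,c)$, because
$(v_1+v_1')(v_2+v_2')=v_1v_2+v_1'v_2'+[v,v']$.

Let $\Lambda=\{(1,y):y\in\F_q\}\cup\{(0,1)\}$. Its $q+1$ elements are pairwise
linearly independent. For $u,c\in\Lambda$ and $s,a\in\F_q^2$, the joint
eigenprojectors of the two representations are
\[
\Psi_{u,s}=\frac1{q^2}\sum_{b\in\F_q^2}\chi(s\cdot b)P(u,b),\qquad
\Pi_{c,a}=\frac1{q^2}\sum_{v\in\F_q^2}\chi(a\cdot v+c_1c_2v_1v_2)P(v,c).
\]
Each has trace one, so $\{\Psi_{u,s}\}_s$ and $\{\Pi_{c,a}\}_a$ are orthonormal
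bases of stabilizer states. Preparation and measurement therefore take $O(k^2)$
Clifford gates.

\begin{algorithm}[H]
\caption{Grid Witness}\label{alg:grid}
\begin{algorithmic}[1]
\STATE \textbf{Initialization:} For each of the $WT$ rounds, the issuer draws an
independent uniform key $(u,s)\in\Lambda\times\F_q^2$ and issues $\Psi_{u,s}$.
\STATE \textbf{Round:} The verifier sends a uniform $c\in\Lambda$. The prover
measures the round's register with $\{\Pi_{c,a}\}_a$ and returns $a$.
\STATE \textbf{Audit:} A window is accepted if each of its $W$ rounds satisfies
$s\cdot c=a\cdot u+\sqrt{c_1c_2u_1u_2}$.
\end{algorithmic}
\end{algorithm}

\subsection{The Teleportation Witness}
Picture the issuer as keeping the other half of an entangled \emph{probe}. Each
replica asks the prover to teleport the probe into a randomly chosen reference
system. If both replicas saw the honest statistics, $J$ would have a symmetric
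extension, and $\N$ would be antidegradable. The issuer can measure all
reference systems in advance, so the verifier remains classical.

\emph{The score.} Let $\mathcal E$ be the set of states
$\frac12(\rho_{RB_0}+\rho_{RB_1})$, where $\rho_{RB_0B_1}$ ranges over all states
on $\C^d\otimes\C^D\otimes\C^D$. This set is compact and convex. If
$J\in\mathcal E$, symmetrizing $\rho$ gives a state with both marginals equal to
$J$. Its marginal on $R$ is $I/d$, so it is the Choi state of a channel with both
marginals equal to $\N$. Under the hypothesis of Theorem~\ref{thm:noise}(b) we
therefore have $J\notin\mathcal E$, and some Hermitian $H$ satisfies
\[
\mu:=\max_{\xi\in\mathcal E}\tr H\xi,\qquad \Delta:=\tr HJ-\mu>0 .
\]
Fix informationally complete POVMs $\{F_y\}$ on $\C^d$ and $\{F'_{y'}\}$ on
$\C^D$. Let $U_a$ be the correction for Bell outcome $a$ in $D$-dimensional
teleportation. Choose real coefficients $f$ with
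\begin{equation}\label{eq:score}
(I\otimes U_a)^\dagger H(I\otimes U_a)=\sum_{y,y'}f(a,y,y')\,F_y\otimes F'_{y'}.
\end{equation}
Replacing $(H,f)$ by $(\alpha H+\beta I,\alpha f+\beta)$ with $\alpha>0$
preserves \eqref{eq:score} and the separation. We may thus assume $0\le f\le1$,
with $\mu$ and $\Delta$ computed after this rescaling.

\emph{Ports.} Take $\ell,C_R,C_B$ from \eqref{eq:filter} with $\zeta=\Delta/8$.
A \emph{port} is the normalized state
$(C_R\otimes I)\Phi_d^{\otimes\ell}(C_R\otimes I)^\dagger$ of one
$D$-dimensional reference and $\ell$ issued systems. After the noise, the filter
$C_B$ succeeds with some probability $\pi>0$. Choose $r$ with
$(1-\pi)^r\le\Delta/8$, and put $L=\lceil4/\Delta\rceil$ and $n_0=1+Lr\ell$.

\begin{algorithm}[H]
\caption{Teleportation Witness}\label{alg:tele}
\begin{algorithmic}[1]
\STATE \textbf{Initialization:} For each of the $WT$ rounds, the issuer prepares
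a probe pair $\Phi_d$ and $L$ bundles of $r$ ports.
\STATE It measures the probe's reference with $F$, obtaining $y$, and the
reference of port $i$ in bundle $c$ with $F'$, obtaining $y'_{c,i}$. These
outcomes form the key. The remaining systems are issued.
\STATE \textbf{Round:} The verifier sends a uniform $c\in\{1,\dots,L\}$.
\STATE The prover applies the filter $C_B$ to the ports of bundle $c$ until it
succeeds, say at port $i$. It makes a Bell measurement on the probe and the
filtered system, and returns $i$ and the outcome $a$. If all $r$ attempts fail,
it returns a fixed answer.
\STATE \textbf{Audit:} The round scores $f(a,y,y'_{c,i})$. A window is accepted
if the mean of its $W$ scores is at least $\mu+\Delta/2$.
\end{algorithmic}
\end{algorithm}

\section{Security Analysis and Discussion}

\subsection{Why Smaller Witnesses Fail}
An adversary can answer one replica from a dummy state, which works if the audit
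reveals little. It can also answer one replica honestly and then try to undo the
measurement, which works if the audit disturbs little. We bound the
\emph{product} of these two success probabilities from below by the entropy that
the window consumes. The entropy enters through the following lemma.

\begin{lemma}\label{lem:interp}
Let $w_m>0$ be finitely many weights summing to one, and let $\sigma_m$ be
states. Let $M_m(z)$ be entire matrix functions, bounded on
$0\le\operatorname{Re}z\le1$, with $M_m(0)=w_m\sigma_m$ and with range inside the
support of $\sigma_m$ for all $z$. Suppose that $C>0$ and that for all real $t$,
\[
\sum_m\|M_m(it)\|_1\le1,\qquad \sum_m\|M_m(1+it)\|_{2/3}\le C .
\]
Then
\[
\operatorname{Re}\sum_m\tr M_m'(0)\le\ln C-\frac12\sum_mw_mS(\sigma_m).
\]
\end{lemma}

\begin{proof}
Let $\nu_{m,1}\ge\dots\ge\nu_{m,r_m}$ be the positive eigenvalues of $\sigma_m$,
and put $\nu_{m,r_m+1}=0$. Let $D_{m,i}(z)$ be the leading $i\times i$ minor of
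$M_m(z)$ in a correspondingly ordered eigenbasis. Define
\[
u(z)=\sum_mw_m\sum_{i=1}^{r_m}(\nu_{m,i}-\nu_{m,i+1})
\ln\Big|\frac{D_{m,i}(z)}{D_{m,i}(0)}\Big| ,
\]
omitting terms with coefficient zero. The coefficients are nonnegative, so $u$ is
subharmonic. It is bounded above on the strip, and $u(0)=0$. Since $M_m(0)$ is
diagonal,
\[
\frac{D_{m,i}'(0)}{D_{m,i}(0)}=\sum_{l\le i}\frac{M_m'(0)_{ll}}{w_m\nu_{m,l}} .
\]
By the range condition, the rows of $M_m(z)$ beyond $r_m$ vanish. Summation by
parts now shows that the derivative of $u$ at $0$ along the real axis is
$\operatorname{Re}\sum_m\tr M_m'(0)$.

Next we bound $u$. For every $\alpha>0$,
\begin{align*}
u(z)&\le\sum_mw_m\sum_{i=1}^{r_m}\nu_{m,i}\ln\frac{s_i(M_m(z))}{w_m\nu_{m,i}}\\
&\le\sum_mw_m\Big[\ln\frac{\|M_m(z)\|_\alpha}{w_m}
   -\Big(\frac1\alpha-1\Big)S(\sigma_m)\Big]\\
&\le\ln\sum_m\|M_m(z)\|_\alpha-\Big(\frac1\alpha-1\Big)\sum_mw_mS(\sigma_m).
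\end{align*}
The first line is (F1) with summation by parts. The second is Jensen's
inequality in the form $\sum_i\nu_i\ln(s_i^\alpha/\nu_i)\le\ln\sum_is_i^\alpha$.
The third is Jensen's inequality over $m$.

With $\alpha=1$ we get $u(it)\le0$. With $\alpha=2/3$ we get
$u(1+it)\le\ln C-\frac12\sum_mw_mS(\sigma_m)$. Apply (F2), divide by $\theta$,
and let $\theta\downarrow0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:budget}]
\emph{Step 1: Pure trajectories.}
Write the issued state as a mixture of pure states and append the label to the
key, where the verifier ignores it. Refine each operation of the honest prover so
that every outcome has a single Kraus operator, and let the prover record the
outcome privately. Neither change affects $\delta$ or $\eps_j$. By padding, the
prover acts on one fixed space, with its workspace initially in a fixed pure state.

Let $h$ be the honest prover's classical record at the start of window $j$: its
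initial string, all messages and verdicts, and all recorded outcomes. Given $h$,
the verifier's state $\kappa$, which includes the key, has some distribution
$p_\kappa$. Given $h$ and $\kappa$, the prover's state is a unit vector
$\psi_\kappa$. Put
\[
\sigma=\sum_\kappa p_\kappa\ket{\psi_\kappa}\!\bra{\psi_\kappa},\qquad
S_j=\mathbb E_h\,S(\sigma).
\]
Define $S_{T+1}$ in the same way after the last window. Then $S_1\le n\ln2$ and
$S_{T+1}\ge0$.

Fix $h$ until Step 4. Let $m$ range over the prover's possible records of window
$j$, and let $b(m)\in\{0,1\}$ be the verdict in $m$, with $1$ for accept. Let
$A_m$ be the product of the prover's Kraus operators along $m$. Let
$v_\kappa(m)$ be the probability that a verifier in state $\kappa$, fed the
prover's messages in $m$, produces the verifier's messages and the verdict in
$m$. If the honest program is run on any unit vector $\phi$, the record $m$ has
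probability $v_\kappa(m)\|A_m\phi\|^2$. Hence the positive operators
\[
E_\kappa^b=\sum_{m:\,b(m)=b}v_\kappa(m)A_m^\dagger A_m
\qquad\text{satisfy}\qquad E_\kappa^0+E_\kappa^1=I .
\]
Write $p_{\kappa m}=p_\kappa v_\kappa(m)$. In the honest execution, the
probability $w_m$ of $m$ and the average state $\sigma_m$ given $(h,m)$ satisfy
\[
w_m\sigma_m=\sum_\kappa p_{\kappa m}
A_m\ket{\psi_\kappa}\!\bra{\psi_\kappa}A_m^\dagger .
\]
Let $\delta_h=\sum_{b(m)=0}w_m
=\sum_\kappa p_\kappa\bra{\psi_\kappa}E_\kappa^0\ket{\psi_\kappa}$.
Finally, put $\gamma_m=\tr A_m\sigma A_m^\dagger$ and
$g_m=\sum_\kappa p_{\kappa m}$. Then $\sum_m\gamma_mg_m=1$.

\emph{Step 2: Two attacks.}
Both attacks are honest before window $j$, so they know $h$. Define
\[
Y_{m,b}=\sum_\kappa p_{\kappa m}
A_m\ket{\psi_\kappa}\!\bra{\psi_\kappa}E_\kappa^b ,
\]
and choose a unitary $U_m$ with $\tr U_mY_{m,1}=\|Y_{m,1}\|_1$. Both $\sigma$ and
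$U_m$ are determined by $h$ and $m$, without knowledge of $\kappa$.

The \emph{dummy attack} runs the honest program with $V_0$ on a freshly prepared
copy of $\sigma$, and with $V_1$ on the true state. It wins with probability
\[
G_h=\sum_{b(m)=1}\gamma_mG_m,\qquad
G_m=\sum_\kappa p_{\kappa m}\bra{\psi_\kappa}E^1_\kappa\ket{\psi_\kappa}.
\]
The \emph{rewinding attack} runs the honest program with $V_0$ on the true state
and obtains $m$. It then applies $U_m$, resets its classical record to $h$, and
runs the honest program with $V_1$. It wins with probability
\[
R_h=\sum_{b(m)=1}R_m,\qquad
R_m=\sum_\kappa p_{\kappa m}
\bra{\psi_\kappa}A_m^\dagger U_m^\dagger E^1_\kappa U_mA_m\ket{\psi_\kappa}.
\]
By Cauchy--Schwarz,
\[
\|Y_{m,1}\|_1=\sum_\kappa p_{\kappa m}
\bra{\psi_\kappa}E_\kappa^1U_mA_m\ket{\psi_\kappa}\le\sqrt{G_mR_m}.
\]
A second application gives
\begin{equation}\label{eq:two}
\sum_{b(m)=1}\sqrt{\gamma_m}\,\|Y_{m,1}\|_1\le\sqrt{G_hR_h}.
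\end{equation}

\emph{Step 3: Interpolation.}
Fix $x\in(0,1]$ and set
\[
M_m(z)=x^{z(1-b(m))}\,(Y_{m,1}+x^zY_{m,0})\,\sigma^{z/2}A_m^\dagger .
\]
These functions are entire and bounded on the strip. The range of $M_m(z)$ lies
in the span of the vectors $A_m\psi_\kappa$ with $p_{\kappa m}>0$, which is the
support of $\sigma_m$. In particular, $M_m\equiv0$ if $w_m=0$. Every
$\psi_\kappa$ with $p_\kappa>0$ lies in the support of $\sigma$, so
$M_m(0)=w_m\sigma_m$. Since $E_\kappa^0=I-E_\kappa^1$ and $|x^z|\le1$ on the
strip, the operator $E_\kappa^1+x^zE_\kappa^0$ is a contraction there.

On the line $z=it$, put
$\bra{\phi_\kappa}=\bra{\psi_\kappa}(E^1_\kappa+x^{it}E^0_\kappa)\sigma^{it/2}$.
This vector has norm at most one and does not depend on $m$. By Cauchy--Schwarz
and $\sum_mv_\kappa(m)A_m^\dagger A_m=I$,
\[
\sum_m\|M_m(it)\|_1\le\sum_\kappa p_\kappa\sum_mv_\kappa(m)
\|A_m\psi_\kappa\|\,\|A_m\phi_\kappa\|\le1 .
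\]

On the line $z=1+it$, we have $\|\sigma^{z/2}A_m^\dagger\|_2=\sqrt{\gamma_m}$.
Both $\|Y_{m,0}\|_1$ and $\|Y_{m,1}+x^zY_{m,0}\|_1$ are at most
$\sum_\kappa p_{\kappa m}\|A_m\psi_\kappa\|\le\sqrt{g_mw_m}$. We use the first of
these bounds when $b(m)=1$ and the second when $b(m)=0$. With (F1), this gives
\[
\|M_m(1+it)\|_{2/3}\le b(m)\sqrt{\gamma_m}\,\|Y_{m,1}\|_1+x\sqrt{\gamma_mg_mw_m}.
\]
Both $(\gamma_mg_m)_m$ and $(w_m)_m$ are probability distributions. By
\eqref{eq:two}, the sum over $m$ is therefore at most $\sqrt{G_hR_h}+x$.

At $z=0$ we differentiate the three $z$-dependent factors in turn, again using
$\sum_mv_\kappa(m)A_m^\dagger A_m=I$:
\[
\sum_m\tr M_m'(0)=\ln x\sum_{b(m)=0}w_m
+\ln x\sum_\kappa p_\kappa\bra{\psi_\kappa}E^0_\kappa\ket{\psi_\kappa}
+\frac12\tr\sigma\ln\sigma
=2\delta_h\ln x-\frac12S(\sigma).
\]
Lemma~\ref{lem:interp} yields
\[
2\delta_h\ln x-\ln\big(\sqrt{G_hR_h}+x\big)
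\le\frac12\Big(S(\sigma)-\sum_mw_mS(\sigma_m)\Big).
\]

\emph{Step 4: Summation.}
Average over $h$. We have $\mathbb E\,\delta_h\le\delta$ and
$\mathbb E\sqrt{G_hR_h}\le\sqrt{\mathbb EG_h\,\mathbb ER_h}\le\eps_j$. Since
$\ln x\le0$ and $\ln$ is concave,
\begin{equation}\label{eq:window}
2\delta\ln x-\ln(\eps_j+x)\le\tfrac12(S_j-S_{j+1})\qquad(0<x\le1).
\end{equation}
Letting $x\downarrow0$ shows that $\eps_j>0$. If $\delta=0$, take the same limit.
Otherwise take $x=2\delta\eps_j/(1-2\delta)$, which is at most one. In both cases
the left side of \eqref{eq:window} becomes
$\big[(1-2\delta)\log(1/\eps_j)-H_2(2\delta)\big]\ln2$. Summed over $j$, the
right sides telescope to at most $\frac n2\ln2$.
\end{proof}

The GHZ witness of \cite{unsal} is prepared by the prover itself, so it has $n=0$
in our accounting. With $\delta=0$ the theorem forces $\eps_j=1$. This can also
be seen directly: the state is a known function of the public challenges, so a
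second branch can prepare it anew.

\subsection{Adaptive Adversaries}

\begin{lemma}\label{lem:reduce}
For Algorithms~\ref{alg:grid} and~\ref{alg:tele}, it suffices to bound the
winning probability of adversaries of the following form. They receive the issued
systems of window $j$ and all challenges of both replicas, and they produce all
answers by one measurement.
\end{lemma}

\begin{proof}
Different windows have independent keys, the challenges are independent of the
keys, and each verdict depends only on its own window. Given any adversary, we
simulate it as follows. We sample the other windows' keys ourselves, release the
challenges of window $j$ as they are requested, and announce \emph{accept}
whenever a verdict for window $j$ is due. For each key and each choice of
challenges, every winning list of answers has the same probability in this
simulation as in the real game.
\end{proof}

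\subsection{Fork Resistance of the Grid Witness}

\begin{proof}[Proof of Theorem~\ref{thm:grid}]
\emph{Completeness.} For $y\in\F_q$, the observable $P(u,yc)=P(yu,c)$ belongs to
both row $u$ and column $c$. Its eigenvalue on $\Psi_{u,s}$ is
$\chi(y\,s\cdot c)$. Its eigenvalue on $\Pi_{c,a}$ is
\[
\chi(y\,a\cdot u+y^2c_1c_2u_1u_2)
=\chi\big(y\,(a\cdot u+\sqrt{c_1c_2u_1u_2})\big).
\]
If outcome $a$ has positive probability, these eigenvalues agree for all $y$.
This is the audit equation.

\emph{One round.} Let $u\ne u'$ in $\Lambda$. By linear independence and
\eqref{eq:mult}, $P(u,b)P(u',b')$ is traceless unless $b=b'=0$. Hence
\begin{equation}\label{eq:mub}
\tr\Psi_{u,s}\Psi_{u',s'}=q^{-2}\qquad\text{for all }s,s'.
\end{equation}
For challenges $c,c'$ and answers $a,a'$, define
\[
Q_{c,c'}^{a,a'}=\frac1{(q+1)q^2}
\sum_{(u,s)\text{ accepting both answers}}\Psi_{u,s}.
\]
Summing over all keys shows that $Q_{c,c'}^{a,a'}\le I/q^2$ always.

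If $c\ne c'$, the two audit equations determine a unique $s=s_u$ for each $u$.
By \eqref{eq:mub}, the Gram matrix of the $q+1$ states $\Psi_{u,s_u}$ has unit
diagonal and off-diagonal entries of modulus $1/q$. Its absolute row sums equal
$2$, so $\sum_u\Psi_{u,s_u}\le2I$. Thus
\[
Q_{c,c'}^{a,a'}\le\omega(c,c')\frac I{q^2},\qquad
\omega(c,c')=\begin{cases}1,&c=c',\\[2pt]2/(q+1),&c\ne c'.\end{cases}
\]

\emph{A window.} Apply Lemma~\ref{lem:reduce}, fix the challenges
$(c_t,c_t')_{t\le W}$, and let $\{O_{\mathbf a,\mathbf a'}\}$ be the adversary's
POVM. It wins with probability
\[
\sum_{\mathbf a,\mathbf a'}\tr\Big[O_{\mathbf a,\mathbf a'}
\bigotimes_tQ_{c_t,c_t'}^{a_t,a_t'}\Big]
\le\prod_t\omega(c_t,c_t')\cdot
\frac{\sum_{\mathbf a,\mathbf a'}\tr O_{\mathbf a,\mathbf a'}}{q^{2W}}
=\prod_t\omega(c_t,c_t').
\]
The challenges are independent and uniform, and
\[
\mathbb E\,\omega=\frac1{q+1}+\frac q{q+1}\cdot\frac2{q+1}
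=\frac{3q+1}{(q+1)^2}.\qedhere
\]
\end{proof}

\subsection{Robustness to Noise}

\begin{proof}[Proof of Theorem~\ref{thm:noise}]
(a) Apply the two-output channel to every issued system. Run the honest program
with $V_0$ on the first outputs and with $V_1$ on the second outputs. Each
replica on its own sees an honest execution, so each rejects with probability at
most $\delta$.

(b) The issuer's measurements act only on reference systems, and their outcomes
are used only in the verdict. We may therefore postpone them until all answers in
the window have been given. For the adversary this uses Lemma~\ref{lem:reduce}.
Suppose that the answer in a round is $(i,a)$ and that the references of the
probe and of the named port are then in state $\xi$. By \eqref{eq:score}, the
expected score is
\begin{equation}\label{eq:mean}
\tr\big[H\,(I\otimes U_a)\xi(I\otimes U_a)^\dagger\big].
\end{equation}

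\emph{Completeness.} If the filtered port were exactly $\Phi_D$, teleportation
would make \eqref{eq:mean} equal to $\tr HJ=\mu+\Delta$. Scores lie in $[0,1]$.
The imperfect port lowers the mean by at most $\Delta/8$, and the event that all
$r$ filters fail lowers it by at most another $\Delta/8$. The honest scores are
thus independent with mean at least $\mu+3\Delta/4$. Hoeffding's inequality
gives $\delta\le e^{-2W(\Delta/4)^2}=e^{-W\Delta^2/8}$.

\emph{Fork resistance.} Condition on all challenges and all answers, and measure
the references round by round. Let $\bar f_t$ be the average of the two replicas'
scores in round $t$.

If $c_t\ne c_t'$, the two named ports lie in different bundles. The probe's
reference and the two port references are then three distinct systems.
Conditioned also on the outcomes of earlier rounds, they are in some joint state.
Conjugating the two port references by their respective corrections gives a state
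$\rho_{RB_0B_1}$. By \eqref{eq:mean}, the conditional mean of $\bar f_t$ is
\[
\tr\big[H\cdot\tfrac12(\rho_{RB_0}+\rho_{RB_1})\big]\le\mu .
\]
If $c_t=c_t'$, the conditional mean is at most $1$. Call these bounds $\mu_t$.
They depend only on the challenges, are independent across rounds, and have mean
$\bar\mu=\mu+(1-\mu)/L\le\mu+\Delta/4$.

For $\theta>0$, convexity gives $e^{\theta\bar f_t}\le1+\bar f_t(e^\theta-1)$.
Taking conditional expectations from the last round to the first, and then
averaging over answers and challenges, we obtain
\[
\mathbb E\,e^{\theta\sum_t\bar f_t}
\le\mathbb E\prod_t\big(1+\mu_t(e^\theta-1)\big)
=\big(1+\bar\mu(e^\theta-1)\big)^W
\le e^{W(\theta\bar\mu+\theta^2/8)} .
\]
The last step is Hoeffding's lemma. If both replicas accept, then
$\sum_t\bar f_t\ge W(\mu+\Delta/2)$. Markov's inequality with $\theta=\Delta$
bounds the probability of this event by $e^{-W\Delta^2/8}$.
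\end{proof}

\begin{proof}[Proof of Corollary~\ref{cor:noise}]
Antidegradable channels are excluded by Theorem~\ref{thm:noise}(a). For any other
channel, $J\notin\mathcal E$. A separable state $\sum_ip_i\alpha_i\otimes\beta_i$
lies in $\mathcal E$, as the extension
$\sum_ip_i\alpha_i\otimes\beta_i\otimes\beta_i$ shows. Hence $J$ is entangled.
For qubit channels and depolarizing channels, (F3) makes $\N$ distillable, and
Theorem~\ref{thm:noise}(b) applies. The numerical threshold is (F4).
\end{proof}

\subsection{Scope and Limitations}
Both constructions also handle a fork in the middle of a window. The simulation
in Lemma~\ref{lem:reduce} then applies to the next window, with the same bound.
With $v$ replicas, the probability that two of them accept is at most
$\binom v2$ times our bound. As in \cite{pastawski}, one fixes the first two
replicas to accept and simulates all other verdicts as rejections.

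The attacks in Theorem~\ref{thm:budget} need not be efficient, so the theorem
does not restrict computationally secure schemes such as \cite{radian}.
Theorem~\ref{thm:noise}(a) uses a fork in the first window and does not cover
deployments with a fork-free enrollment phase. Theorem~\ref{thm:noise}(b)
concerns storage noise with ideal gates, and we have not optimized $n_0$ or
$\Delta$. The optimal memory cost and the optimal threshold are attained by
different witnesses.

\section{Evaluation and Results}

All figures here follow from proved bounds. No simulation was run.

\begin{table}[H]
\centering
\caption{Classical audits against unrestricted adversaries.}
\begin{tabular}{lccc}
\toprule
 & Earlier construction & This paper & Limit for all schemes\\
\midrule
Qubits per bit of security ($\delta=0$, $\lambda\to\infty$)
 & $\approx9.12$ \cite{mvw} & $2$ & $2$\\
Qubits per window for $\eps_j\le2^{-128}$ ($\delta=0$)
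 & $1167$ \cite{mvw} & $260$ & $256$\\
Qubit depolarizing threshold
 & $1-1/\sqrt2\approx0.293$ \cite{pastawski} & $1/3$ & $1/3$\\
\bottomrule
\end{tabular}
\end{table}

In the round-based terms of \cite{unsal}, the grid witness with six qubits per
round ($k=3$) has audit pass rate one and fork success rate at most
$(25/81)^W<3^{-W}$ against every adversary.

\section{Related Work}

\subsection{Quantum Money with Classical Verification}
Gavinsky \cite{gavinsky} introduced classical verification for Wiesner's money
\cite{wiesner}. Molina, Vidick and Watrous \cite{mvw} found the exact
counterfeiting probability $(3/4+\sqrt2/8)^n$ for a classically verified form of
Wiesner's scheme. Our passage from one round to a window follows their product
argument. They also showed that the optimum with \emph{quantum} verification in
dimension $d$ is $2/(d+1)$, which is one qubit per bit.
Corollary~\ref{cor:memory} shows that classical verification asymptotically
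doubles this cost.

The states $\Psi_{u,s}$ are coset states of a line in $\F_q^2$. Subspace and
coset states, and the difficulty of answering two complementary questions about
them, come from \cite{ac,bds,cllz}. The grid supplies $q+1$ pairwise
complementary questions for one state. Two replicas then rarely ask the same
question, and this is what yields the optimal rate.

\subsection{Limits on Reuse}
Gavinsky \cite{gavinsky} proved that $T$ classical verifications require
$\Omega(T)$ qubits. Qian and Zhandry \cite{qz} showed that an eavesdropper can
impersonate a party with an $n$-qubit secret, up to statistical distance $\eta$,
after $O(nt/\eta^2)$ sessions of $t$ messages each. Their theorem allows a
quantum verifier and uses a passive attacker, which ours does not. The entropy
$S_j$ and the dummy attack both appear in their work. Theorem~\ref{thm:budget}
adds the rewinding attack and the inequality that couples the two, and so obtains
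the sharp dependence on the security level. Relating entropy loss to
reversibility by complex interpolation is an idea from the theory of recovery
maps \cite{wilde,bdw}.

\subsection{Noise-Tolerant Tokens}
Pastawski et al.\ \cite{pastawski} obtained the fidelity thresholds $5/6$ for
quantum verification and $(1+1/\sqrt2)/2$ for classical verification. Amiri and
Arrazola \cite{aa} came close to the cloning limit with hidden-matching states,
tolerating error $23.03\%$ in dimension $14$ against a ceiling of $23.3\%$.
These schemes use simpler hardware than Algorithm~\ref{alg:tele}. The cloning
attack in Theorem~\ref{thm:noise}(a) is standard, and our contribution is part
(b). Testing a state through an untrusted Bell measurement against trusted inputs
comes from semiquantum games \cite{buscemi,branciard,rosset}. Here the trusted
inputs sit in the same noisy memory as the probe, and the test is for symmetric
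extendibility.

\section{Conclusion and Future Work}

With classical audits, each bit of fork resistance in each window costs two
issued qubits, up to an additive four qubits per window. A noisy qubit memory can
enforce continuity exactly when its noise does not already permit two copies.

Three questions remain. The first is the optimal memory cost at a fixed nonzero
noise level. The second is the status of channels that are neither antidegradable
nor distillable. The third is whether the threshold $p=1/3$ can be reached by a
prover that makes only single-qubit measurements.

\end{document}
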